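\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Pic}{{\rm Pic}}

\begin{document}

\title[Nef and semiample divisors on blow-ups of the plane]{Nef and semiample divisors on blow-ups of the plane at many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sufficiently large finite subsets of the complex projective plane on whose blow-up every nef divisor is semiample. Nothing is assumed about the position of the points or about the anticanonical divisor. Such a set either lies on a cubic curve and satisfies an explicit numerical or torsion condition, or consists of collinear points together with the six vertices of a complete quadrilateral. We also show that the property fails on a non-empty Zariski open set of configurations of ten points.
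\end{abstract}

\maketitle

\section*{Introduction}

Let $Z$ be a finite set of points of the complex projective plane and let $X_Z$ be the blow-up of $\bP^2$ along $Z$. We ask for which sets $Z$ every nef divisor on $X_Z$ is semiample. This is one of the two conditions that make $X_Z$ a Mori dream space~\cite{hk}, the other being that the nef cone is polyhedral. It has been known since Zariski~\cite{za} that the condition fails for very general points on a cubic curve. It holds whenever the anticanonical divisor is big~\cite{tvv}. Further positive results are due to Harbourne~\cite{ha} for anticanonical surfaces, to Totaro~\cite{to} for klt Calabi--Yau pairs, and to Artebani and Laface~\cite{al} in anticanonical Iitaka dimension one. Laface and Testa~\cite{lt} settled the question for all rational surfaces with an effective multiple of the anticanonical divisor; see~\cite{lsx,ln} for recent work on these surfaces.

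For most sets of ten or more points no multiple of $-K_{X_Z}$ is effective, and these results do not apply. The nef cone of $X_Z$ is then usually unknown. If the points are very general, the cubic through nine of them gives a nef divisor that is not semiample. This argument discards countably many subvarieties of the configuration space, whose union is dense, and it leaves open which special configurations have the property.

We answer the question for all large sets (Theorem~\ref{main}). There is an integer $n_0$ such that, if $Z$ has at least $n_0$ points, then every nef divisor on $X_Z$ is semiample exactly in the following cases.
\begin{enumerate}
\item[(a)] The set $Z$ lies on a reduced cubic $C$ and $\sum d_i^2/a_i>1$. Here $d_i$ is the degree of the $i$-th component of $C$, and $a_i$ is the number of points of $Z$ on that component that are smooth on $C$.
\item[(b)] The set $Z$ lies on a reduced cubic $C$, and every integral combination of $\cO_C(1)$ and of the points of $Z$ smooth on $C$ that has degree zero on each component is torsion in $\Pic(C)$.
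\item[(c)] The set $Z$ consists of the six vertices of a complete quadrilateral and of points on a line containing no vertex.
\end{enumerate}
In particular, for large $Z$ the hypothesis of Laface and Testa is necessary: if every nef divisor is semiample, then $-2K_{X_Z}$ is effective. We do not compute $n_0$, and we do not classify the smaller sets; an example shows that $n_0\geq 16$.

The sufficiency of (a), (b) and (c) follows from~\cite{lt}, and our contribution is the converse. If every nef divisor is semiample, then any nine points of $Z$ on a smooth cubic determine a torsion point of its Jacobian. The number of these conditions grows much faster than the number of parameters. Each condition is satisfied on a dense set, so counting dimensions proves nothing by itself. We use instead the relative Manin--Mumford theorem of Gao and Habegger~\cite{gh}, which extends work of Masser and Zannier~\cite{mz}. The idea of examining all subsets of nine points appears in the work of Cantat and Dolgachev~\cite{cd} on Cremona special sets. The use of fibred powers to obtain uniform bounds goes back to Caporaso, Harris and Mazur~\cite{chm}, and is also employed in~\cite{gh}.

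Section~\ref{snot} fixes terminology and recalls the results of~\cite{lt} that we need. Section~\ref{scub} deals with sets contained in a cubic. In Section~\ref{sten} we prove that the property fails on a non-empty Zariski open set of configurations of ten points, and we deduce that every set with the property lies on a curve of bounded degree. Components of degree at least three are treated in Section~\ref{shigh}, and lines and conics in Section~\ref{slow}. The classification and its consequences are in Section~\ref{smain}, and Section~\ref{sexa} contains examples.

\section{Notation} \label{snot}

We work over $\bC$. For a finite set $Z\subset\bP^2$ we write $h\in\Pic(X_Z)$ for the pull-back of the class of a line and $e_p$ for the class of the exceptional curve over $p\in Z$.

\begin{definition}
The set $Z$ is \emph{semiample} if every nef divisor on $X_Z$ is semiample.
\end{definition}

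Every subset $Z'$ of a semiample set $Z$ is semiample. Indeed, pull-back along $X_Z\to X_{Z'}$ preserves nefness and induces an isomorphism on global sections.

Let $C$ be a reduced plane cubic with components $C_i$ of degrees $d_i$, and let $C^{\rm sm}$ be its smooth locus. We denote by $\Pic^0(C)$ the group of line bundles of degree zero on every $C_i$. It is an elliptic curve if $C$ is smooth, it is $\bG_m$ if $C$ is singular with only nodes, and it is $\bG_a$ otherwise. For $p_0\in C_i\cap C^{\rm sm}$, the map $p\mapsto\cO_C(p-p_0)$ is an isomorphism from $C_i\cap C^{\rm sm}$ to $\Pic^0(C)$. If $Z\subset C$, we put $a_i=|Z\cap C_i\cap C^{\rm sm}|$ and
\[
s(Z,C)=\sum_i \frac{d_i^2}{a_i},
\]
with the value $\infty$ if some $a_i$ vanishes. We let $\Gamma(Z,C)$ be the intersection of $\Pic^0(C)$ with the subgroup of $\Pic(C)$ generated by $\cO_C(1)$ and by the points of $Z\cap C^{\rm sm}$. It is a finitely generated abelian group.

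A \emph{complete quadrilateral} is a union of four lines, no three of them concurrent. Its \emph{vertices} are its six singular points. They do not lie on a conic, because each of the four lines contains three of them.

We use the following results of Laface and Testa \cite[Lemma~3.1, Theorems~4.1 and~5.4, Proposition~5.6]{lt}.

\begin{theorem} \label{LT}
Let $X$ be a smooth projective rational surface.
\begin{enumerate}
\item A nef divisor $D$ with $-K_X\cdot D>0$ is semiample.
\item If $|{-K_X}|$ is empty and $|{-mK_X}|$ is non-empty for some $m>0$, then all nef divisors on $X$ are semiample.
\item Let $E\in|{-K_X}|$. All nef divisors on $X$ are semiample if and only if $\cO_E(D)$ is torsion for every nef divisor $D$ with $K_X\cdot D=0$. If the components of $E$ span a negative definite lattice, then this holds if and only if $\cO_E(D)$ is torsion for every divisor $D$ orthogonal to these components.
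\end{enumerate}
\end{theorem}

\section{The points lie on a cubic} \label{scub}

All the obstructions in Sections~\ref{sten}--\ref{slow} come from the next observation.

\begin{lemma} \label{tors}
Let $Z$ be a semiample set and let $E$ be a reduced curve on $X_Z$. If $F$ is an effective divisor supported on $E$ and orthogonal to every component of $E$, then $\cO_E(F)$ is torsion.
\end{lemma}

\begin{proof}
The divisor $F$ is nef, so $|mF|$ is base point free for some $m>0$. A general member of $|mF|$ contains no component of $E$ and is therefore disjoint from $E$.
\end{proof}

\begin{prop} \label{cubic}
Let $Z$ be a finite subset of a reduced cubic $C$, and put $s=s(Z,C)$.
\begin{enumerate}
\item If $s>1$, then $-K_{X_Z}$ is big and $Z$ is semiample.
\item If $s<1$, then $C$ is the only cubic containing $Z$, and $Z$ is semiample if and only if $\Gamma(Z,C)$ is finite.
\item If $s=1$, then $|Z|\leq 14$.
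\end{enumerate}
\end{prop}

\begin{proof}
Let $Z'=Z\cap C^{\rm sm}$ and let $E'=\sum E'_i\simeq C$ be the strict transform of $C$ on $X_{Z'}$. Let $\pi\colon X_Z\to X_{Z'}$ be the natural morphism. The divisor
\[
E=\pi^*E'-\sum_{p\in Z\setminus Z'}e_p
\]
is effective and anticanonical. It has the same support as $\pi^*E'$, since the points of $Z\setminus Z'$ are singular on $C$. We have
\[
\Bigl(\sum c_iE'_i\Bigr)^2=\Bigl(\sum c_id_i\Bigr)^2-\sum a_ic_i^2 .
\]

Let $s>1$. If some $a_i$ vanishes, then $(E'_i)^2>0$. Otherwise the choice $c_i=d_i/a_i$ gives the value $s^2-s>0$. In both cases $E$ supports an effective divisor of positive square, so $E$ is big. Thus $-K_{X_Z}\cdot D>0$ for every non-zero nef class $D$, and Theorem~\ref{LT}(1) applies.

Let $s<1$. By the Cauchy--Schwarz inequality the curves $E'_i$ span a negative definite lattice, and hence so do the components of $E$. In particular $|E|=\{E\}$. The divisors orthogonal to all the $E'_i$ restrict to $E'$ as the elements of $\Gamma(Z,C)$. If $Z$ is semiample, then so is $Z'$, and $\Gamma(Z,C)$ is finite by Theorem~\ref{LT}(3). Conversely, suppose that $\Gamma(Z,C)$ is finite. A class orthogonal to the components of $E$ has the form $\pi^*D$, with $D$ orthogonal to all the $E'_i$. Its restriction to $E$ is the pull-back of $\cO_{E'}(D)$ and is therefore torsion. By Theorem~\ref{LT}(3) again, $Z$ is semiample.

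Finally, we list the solutions of $s=1$. They are $a_1=9$ for an integral cubic; $(2,8)$, $(3,6)$, $(5,5)$ for a line and a conic; and $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ for three lines. Since $C$ has at most three singular points, (3) follows.
\end{proof}

\section{Nine and ten points} \label{sten}

The relative Manin--Mumford theorem \cite[Theorem~1.1]{gh} reads as follows.

\begin{theorem}[Gao--Habegger] \label{GH}
Let $\mathcal A$ be an abelian scheme of relative dimension $g\geq1$ over a smooth irreducible quasi-projective complex variety. Let $T\subset\mathcal A$ be an irreducible subvariety such that $\bigcup_{m\in\bZ}[m]T$ is Zariski dense in $\mathcal A$. If the points of $T$ that are torsion in their fibres are Zariski dense in $T$, then $\dim T\geq g$.
\end{theorem}

\begin{lemma} \label{rmm}
Let $V$ be an irreducible variety. Let $J_1,\dots,J_g$ be elliptic curves over $\bC(V)$, pairwise non-isogenous over its algebraic closure, and let $\tau_i\in J_i(\bC(V))$ be points of infinite order. If $g>\dim V$, then these data extend over a dense open subset of $V$ containing no point at which all the $\tau_i$ are torsion.
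\end{lemma}

\begin{proof}
After shrinking $V$, we may suppose that it is smooth and quasi-projective, that $\prod J_i$ extends to an abelian scheme, and that $\tau=(\tau_1,\dots,\tau_g)$ extends to a section $T$. Consider the Zariski closure of $\bZ\tau$ in the geometric generic fibre. Its identity component surjects onto every $J_i$. It therefore has $g$ pairwise non-isogenous simple factors, and so it is the whole fibre. By Theorem~\ref{GH}, the torsion points of $T$ are not Zariski dense.
\end{proof}

To check that two elliptic curves are not isogenous we use the modular equation: the $j$-invariant of a curve isogenous to $J$ is algebraic over the field generated by the $j$-invariant of $J$.

Let $U\subset(\bP^2)^9$ be the open set of tuples of nine distinct points that lie on exactly one cubic $C$, this cubic being smooth. The Jacobians of these cubics form an elliptic scheme over $U$. We denote by $j$ its $j$-invariant and by $\tau$ the section
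\[
\tau(p_1,\dots,p_9)=\cO_C(3)(-p_1-\dots-p_9).
\]
Both are symmetric in the nine points. Nine general points of any smooth cubic give a point of $U$, so $j$ is not constant and $\tau$ has infinite order. By Lemma~\ref{tors}, the value of $\tau$ at a semiample set is torsion.

\begin{theorem} \label{ten}
The ordered semiample sets of ten points are contained in a proper Zariski closed subset of $(\bP^2)^{10}$.
\end{theorem}

\begin{proof}
Put $V=(\bP^2)^{10}$ and let $\pi_i\colon V\to(\bP^2)^9$ forget the $i$-th point. For each pair $\{a,b\}\subset\{1,\dots,10\}$ consider, on the blow-up at a point $p$ of $V$, the class
\[
\xi_{ab}=-K+(h-e_a-e_b).
\]

We define a birational involution $\kappa$ of $V$ as follows. Choose coordinates in which $p_1,\dots,p_4$ form the standard frame, keep these four points, and apply the map $[x,y,z]\mapsto[1/x,1/y,1/z]$ to the other six. For general $p$ this quadratic transformation lifts to an isomorphism between the blow-ups at $p$ and at $\kappa(p)$. The isomorphism takes $\xi_{12}$ to $-K+e_3$ and $\xi_{13}$ to $-K+e_2$. These are the classes of the cubics through $\pi_3\kappa(p)$ and $\pi_2\kappa(p)$.

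By symmetry, over a dense open subset of $V$ each system $|\xi_{ab}|$ consists of one smooth curve $C_{ab}$ of genus one and self-intersection zero. Let $J_{ab}$ be its Jacobian over $\bC(V)$ and let $\tau_{ab}$ be its normal bundle. The point $\tau_{12}$ is the pull-back of $\tau$ along the dominant map $\pi_3\kappa$. Hence $\tau_{12}$ has infinite order, and so has every $\tau_{ab}$.

The function $j\circ\pi_3$ depends on the second point, because $j$ is symmetric and not constant. The function $j\circ\pi_2$ does not. Therefore $J_{12}$ and $J_{13}$ are not isogenous. Permuting the points, we see that $J_{ab}$ and $J_{ac}$ are never isogenous for $b\neq c$. If the curves attached to two disjoint pairs were isogenous, then the same would hold for any two disjoint pairs, and both $J_{12}$ and $J_{13}$ would be isogenous to $J_{45}$. Thus the $45$ curves $J_{ab}$ are pairwise non-isogenous.

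By Lemma~\ref{tors}, all the $\tau_{ab}$ are torsion at a semiample set. Since $45>\dim V$, Lemma~\ref{rmm} completes the proof.
\end{proof}

\begin{remark}
It follows that for every $n\geq10$ there is a non-empty Zariski open subset of $(\bP^2)^n$ over which no blow-up is a Mori dream space. The number ten in Theorem~\ref{ten} cannot be lowered. The points of $U$ at which $\tau$ is torsion are Zariski dense, and they are semiample sets by Theorem~\ref{LT}(3) and the Hodge index theorem.
\end{remark}

\begin{lemma} \label{prod}
Let $Y\subseteq\bP^2$ be a closed subvariety and let $Z\subset Y$ be finite. Suppose that a form of multidegree $(\delta,\dots,\delta)$ on $(\bP^2)^k$ vanishes on $Z^k$ but not on $Y^k$. Then a form of degree $\delta$ on $\bP^2$ vanishes on $Z$ but not on $Y$.
\end{lemma}

\begin{proof}
Let $R$ be the space of forms of degree $\delta$ modulo those vanishing on $Y$, and choose coordinate vectors for the points of $Z$. If the evaluation map $R\to\bC^Z$ were injective, its tensor power $R^{\otimes k}\to\bC^{Z^k}$ would be injective as well.
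\end{proof}

\begin{cor} \label{curve}
There is an integer $\delta_0$ such that every semiample set lies on a plane curve of degree $\delta_0$.
\end{cor}

\begin{proof}
Choose a non-zero form of some multidegree $(\delta_0,\dots,\delta_0)$ on $(\bP^2)^{10}$ that vanishes on the diagonals and on the closed subset of Theorem~\ref{ten}. It vanishes on $Z^{10}$ for every semiample set $Z$. Apply Lemma~\ref{prod} with $Y=\bP^2$.
\end{proof}

\section{Many points lie on a curve of degree at least three} \label{shigh}

Let $Y$ be an integral plane curve of degree $d\geq3$ and let $q\in\bP^2$. We call the pair $(Y,q)$ \emph{admissible} if either $d=3$ and $q\notin Y$, or $d\geq4$ and $q$ is a smooth point of $Y$. We put
\[
U_{Y,q}=\{(y_1,\dots,y_8)\in Y^8 : (y_1,\dots,y_8,q)\in U\}.
\]

\begin{lemma} \label{vary}
If $(Y,q)$ is admissible, then $U_{Y,q}$ is non-empty, the function $j$ is not constant on it, and no positive multiple of $\tau$ vanishes on it.
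\end{lemma}

\begin{proof}
Let $\Lambda\simeq\bP^8$ be the system of cubics through $q$. No member of $\Lambda$ contains $Y$, so eight general points of $Y$ lie on exactly one member. The resulting rational map $Y^8\dashrightarrow\Lambda$ has finite fibres and is therefore dominant. This proves the first two assertions.

Suppose that $r\tau$ vanishes on $U_{Y,q}$, with $r>0$. Let $C$ be a general member of $\Lambda$; it is the image of some $(y_1,\dots,y_8)\in U_{Y,q}$. By Bertini's theorem $C$ meets $Y$ in $3d$ distinct points. Hence there is a point $p\in C\cap Y$ different from $q,y_1,\dots,y_8$. We now find a second point $p'$ with $r(p-p')\sim0$ on $C$.

If $d=3$, then $\cO_C(3)=\cO_C(p+y_1+\dots+y_8)$. The value of $\tau$ is $\cO_C(p-q)$, and we take $p'=q$.

If $d\geq4$, consider evaluation at a point as a linear form on the vector space underlying $\Lambda$. The evaluations at $y_1,\dots,y_8$ are a basis of the annihilator of $C$, and evaluation at $p$ is a non-zero element of this annihilator. We can thus replace some $y_i$ by $p$ and obtain another point of $U_{Y,q}$ with the same cubic $C$. The two values of $\tau$ differ by $\cO_C(p-y_i)$, and we take $p'=y_i$.

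Let $I$ be the variety of triples $(C,p,p')$ such that $C\in\Lambda$ is smooth and passes through $p$ and $p'$, where $p\in Y\setminus\{q\}$, and where $p'=q$ if $d=3$ and $p'\in Y\setminus\{p,q\}$ if $d\geq4$. Two or three distinct points impose independent conditions on cubics, so $I$ is irreducible of dimension $8$. The closed subset of $I$ defined by $r(p-p')\sim0$ dominates $\Lambda$, and hence it is all of $I$.

Now fix $p$ and $p'$ as in the definition of $I$, with $p,p',q$ not collinear if $d\geq4$. Take a smooth cubic with two points whose difference has infinite order. A projective transformation carries it to a member of $\Lambda$ and carries the two points to $p$ and $p'$. This is a contradiction.
\end{proof}

\begin{prop} \label{bound}
For each $d\geq3$ there is an integer $c_d$ with the following property. If $(Y,q)$ is admissible, $Y$ has degree $d$, and $Z$ is a semiample set containing $q$, then $|Z\cap Y|\leq c_d$.
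\end{prop}

\begin{proof}
The admissible pairs of degree $d$ are parametrized by a quasi-projective variety. By Noetherian induction it is enough to consider an irreducible locally closed subvariety $B$ of it, and to find a bound valid on a dense open subset of $B$. We may suppose that $B$ is affine.

Choose $k$ with $\binom k8>\dim B+k$, and let $V\subset B\times(\bP^2)^k$ be the $k$-th fibred power of the family of curves over $B$. The morphism $V\to B$ is flat with integral fibres $Y^k$, so $V$ is irreducible of dimension $\dim B+k$. Each subset $S\subset\{1,\dots,k\}$ with eight elements gives a rational map
\[
V\dashrightarrow U,\qquad (Y,q,y_1,\dots,y_k)\longmapsto\bigl((y_i)_{i\in S},q\bigr).
\]
By pull-back we obtain an elliptic curve $J_S$ over $\bC(V)$, with $j$-invariant $j_S$, and a point $\tau_S$ on it. Lemma~\ref{vary} shows that $\tau_S$ has infinite order. It also shows, by symmetry, that $j_S$ depends on each $y_i$ with $i\in S$. If $S'\neq S$ and $i\in S\setminus S'$, then moving $y_i$ alone changes $j_S$ and fixes $j_{S'}$. So $j_S$ is transcendental over $\bC(j_{S'})$, and the curves $J_S$ are pairwise non-isogenous.

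Lemma~\ref{rmm} gives a dense open subset $V^\circ\subset V$ on which all the above maps take values in $U$, and which contains no point where all the $\tau_S$ are torsion. Choose a form $G$ of some multidegree $(\delta,\dots,\delta)$, with coefficients regular on $B$, that vanishes on $V\setminus V^\circ$ but not on $V$. After shrinking $B$, it vanishes identically on no fibre of $V\to B$.

Let $(Y,q)\in B$ and let $Z$ be a semiample set containing $q$. No point of $(Z\cap Y)^k$ lies in $V^\circ$, since all the $\tau_S$ would be torsion there. Thus $G$ vanishes on $(Z\cap Y)^k$ but not on $Y^k$. Lemma~\ref{prod} and B\'ezout's theorem give $|Z\cap Y|\leq d\delta$.
\end{proof}

\section{Many points lie on a line or on a conic} \label{slow}

Throughout this section $Z$ is a semiample set, and $Y$ is a line or a smooth conic containing at least $27$ points of $Z$. We put $T=Z\setminus Y$.

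We say that a set of five points is \emph{regular} if it contains at most one collinear triple. A regular set lies on a unique conic and consists of smooth points of it. The conic is either smooth or a pair of lines, one through three of the points and one through the other two.

If $Y$ is a conic, a \emph{residual curve} is a line through two points of $T$. If $Y$ is a line, a \emph{residual curve} is the conic through a regular subset of $T$. In both cases, if $R$ is a residual curve, then $Y+R$ is a reduced cubic.

\begin{lemma} \label{roots}
A residual curve $R$ meets $Y$ in two distinct points. Let $t$ be a coordinate on $Y\simeq\bP^1$ with its zero and its pole at these points, and with value $1$ at some point of $Z$. Then $t$ is a root of unity at every point of $(Z\cap Y)\setminus R$.
\end{lemma}

\begin{proof}
Put $C=Y+R$ and $A=(Z\cap Y)\setminus R$, so that $|A|\geq25$. Blow up the two or five points that define $R$, together with $m$ points of $A$. The integer $m$ and a divisor $F$ are given in the table, where strict transforms keep their names and $L_i$ is the line through $i$ of the five points.
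\[
\begin{array}{l|c|l|l}
R & m & \text{self-intersections} & F\\ \hline
\text{a line} & 8 & Y^2=-4,\ R^2=-1 & Y+2R\\
\text{a smooth conic} & 5 & Y^2=-4,\ R^2=-1 & Y+2R\\
L_3+L_2 & 6 & Y^2=-5,\ L_3^2=-2,\ L_2^2=-1 & Y+2L_3+3L_2
\end{array}
\]
In each case $F$ is orthogonal to all components of the strict transform of $C$, which is isomorphic to $C$. By Lemma~\ref{tors}, the restriction of $F$ is a torsion element of $\Pic^0(C)$.

Given distinct $p,p'\in A$, make two choices of the $m$ points that differ only in the replacement of $p$ by $p'$. The two restrictions differ by $\cO_C(p-p')$, which is therefore torsion. Since $\bG_a$ has no non-trivial torsion, $C$ is nodal and $Y\cap R$ consists of two points. The last assertion follows from the identification of $Y\setminus R$ with $\Pic^0(C)\simeq\bG_m$.
\end{proof}

\begin{lemma} \label{pair}
All residual curves meet $Y$ in the same two points.
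\end{lemma}

\begin{proof}
Let $R$ and $R'$ be residual curves. At least $23$ points of $Z\cap Y$ lie on neither of them. Let $t$ and $t'$ be coordinates as in Lemma~\ref{roots}. They are related by an irreducible equation $\alpha tt'+\beta t+\gamma t'+\epsilon=0$, and this equation has at least $23$ solutions in roots of unity.

By a theorem of Beukers and Smyth~\cite{bs}, a Laurent polynomial in two variables whose Newton polygon has area $v$ either has at most $22v$ zeros in roots of unity or has a binomial factor. Here $v\leq1$. Hence $t'$ is a constant multiple of $t$ or of $t^{-1}$, and $Y\cap R=Y\cap R'$.
\end{proof}

\begin{prop} \label{low}
Either $Z$ lies on a cubic, or $Y$ is a line and $T$ is the set of vertices of a complete quadrilateral.
\end{prop}

\begin{proof}
If $Y$ is a conic, then by Lemma~\ref{pair} any two points of $T$ span the same line, and $Z$ lies on a cubic. From now on $Y$ is a line and $T$ does not lie on a conic; in particular $|T|\geq6$.

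We first show that $T$ has no regular subset. Suppose that $S$ is one, let $R$ be its conic, and choose $w\in T\setminus R$. We claim that $S'=(S\setminus\{x\})\cup\{w\}$ is regular for some $x\in S$.

If $R$ is smooth, then every collinear triple in $S\cup\{w\}$ contains $w$, and there are at most two such triples. We take $x$ in one of them, if any exists. If $R=L_3+L_2$, write $S\cap L_2=\{a,b\}$. The collinear triples in $S\cup\{w\}$ are $S\cap L_3$, at most one triple containing $w$ and $a$, and at most one containing $w$ and $b$. We take $x$ in $S\cap L_3$, on the line $wa$ if possible. In both cases at most one triple survives, and the claim holds.

The conic $R'$ through $S'$ differs from $R$. By Lemma~\ref{pair} the two conics have six common points: the four points of $S\setminus\{x\}$ and the two points of $R\cap Y$. So they share a line, and this line contains at least five of the six points. But a line in $R$ contains at most three points of $S$ and only one point of $Y$. This contradiction shows that $T$ has no regular subset.

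Suppose that a line contains four points of $T$. There are two points $a,b\in T$ off this line, and three of the four points are off the line $ab$. These five points are regular, which is impossible. Thus every line contains at most three points of $T$.

Since no five points of $T$ are regular, there is a collinear triple $x,y,z$ in $T$, and the line joining any two of the remaining points passes through $x$, $y$ or $z$. Each remaining point is then joined to at most three others, so there are three or four remaining points, and no three of them are collinear. If there were four, they would form a quadrangle with collinear diagonal points $x,y,z$, which happens only in characteristic two. So they form a triangle whose sides pass through $x$, $y$ and $z$ respectively. These sides and the line $xyz$ form a complete quadrilateral with set of vertices $T$.
\end{proof}

\section{The classification} \label{smain}

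\begin{theorem} \label{main}
There is an integer $n_0$ with the following property. Let $Z\subset\bP^2$ be a finite set with at least $n_0$ points. Every nef divisor on $X_Z$ is semiample if and only if one of the following holds.
\begin{enumerate}
\item[(a)] The set $Z$ lies on a reduced cubic $C$ with $s(Z,C)>1$.
\item[(b)] The set $Z$ lies on a reduced cubic $C$ and $\Gamma(Z,C)$ is finite.
\item[(c)] There is a line $L$ such that $Z\setminus L$ is the set of vertices of a complete quadrilateral.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta_0$ be as in Corollary~\ref{curve}. Let $c$ be the largest of $26$, $\delta_0^2$ and the integers $c_d$ of Proposition~\ref{bound} with $3\leq d\leq\delta_0$. Put $n_0=\delta_0c+1$.

Suppose that $Z$ is semiample. By Corollary~\ref{curve}, some integral curve $Y$ of degree $d\leq\delta_0$ contains more than $c$ points of $Z$. One of these points is smooth on $Y$, since $Y$ has fewer than $d^2$ singular points. Proposition~\ref{bound} therefore excludes $d\geq4$. If $d=3$, the same proposition shows that $Z\subset Y$. If $d\leq2$, then Proposition~\ref{low} applies. We conclude that either (c) holds or $Z$ lies on a cubic. In the latter case $Z$ also lies on a reduced cubic, and since $|Z|>14$, Proposition~\ref{cubic} gives (a) or (b).

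Conversely, in cases (a) and (b) the set $Z$ is semiample by Proposition~\ref{cubic}. In case (c), let $L_1,\dots,L_4$ be the sides of the quadrilateral. The sextic $2L+L_1+\dots+L_4$ has multiplicity at least two at every point of $Z$, so $|{-2K_{X_Z}}|$ is non-empty. A cubic through $Z$ would consist of $L$ and a conic through the six vertices, so $|{-K_{X_Z}}|$ is empty. By Theorem~\ref{LT}(2), the set $Z$ is semiample.
\end{proof}

\begin{cor}
If $|Z|\geq n_0$ and $|{-2K_{X_Z}}|$ is empty, then $X_Z$ carries a nef divisor that is not semiample. \qed
\end{cor}

For large sets the property can be tested on subsets of bounded size.

\begin{cor} \label{helly}
A set $Z$ with at least $n_0$ points is semiample if and only if all its subsets of twelve points are semiample.
\end{cor}

\begin{proof}
Suppose that all subsets of twelve points are semiample. In Sections~\ref{sten}--\ref{slow} we applied Lemma~\ref{tors} only to subsets of at most eleven points. The proof of Theorem~\ref{main} therefore shows that (a) or (c) holds, or else that $Z$ lies on a reduced cubic $C$ with $s(Z,C)<1$. We treat the last case.

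The minimal solutions of $\sum d_i^2/a_i<1$ are $10$ for an integral cubic; $(2,9)$, $(3,7)$, $(4,6)$, $(6,5)$ for a line and a conic; and $(2,3,7)$, $(2,4,5)$, $(3,3,4)$ for three lines. Each of them has at most twelve points, and at least two on every component. So any two points of $Z\cap C^{\rm sm}$ on the same component belong to a semiample subset $Z'$ with $s(Z',C)<1$. By Proposition~\ref{cubic}, the group $\Gamma(Z',C)$ is finite, and the difference of the two points is torsion. These differences and any one of the groups $\Gamma(Z',C)$ generate $\Gamma(Z,C)$. Hence (b) holds.
\end{proof}

\begin{cor}
For every $m\geq1$ there is an integer $n_m$ such that a set of at least $n_m$ points, all rational over one number field of degree at most $m$, is semiample if and only if it satisfies {\rm (a)} or {\rm (c)}.
\end{cor}

\begin{proof}
Let $k$ be the number field, and suppose that $|Z|\geq n_0$ and that $Z$ satisfies (b) but not (a). By Proposition~\ref{cubic} the cubic $C$ is unique, so it is defined over $k$. Some component of $C$ contains at least $(|Z|-3)/3$ points of $Z\cap C^{\rm sm}$. Subtracting one of them from each, we obtain as many $k$-rational torsion points of $\Pic^0(C)$. Their number is bounded in terms of $m$. For an elliptic curve this is Merel's theorem~\cite{me}. A one-dimensional torus splits over an extension of $k$ of degree at most two, and this extension contains boundedly many roots of unity. The additive group has no non-trivial torsion.
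\end{proof}

\section{Examples} \label{sexa}

\begin{example}
Cases (b) and (c) of Theorem~\ref{main} both contain arbitrarily large sets whose blow-up has anticanonical Iitaka dimension zero. For (b), take ten or more torsion points of a smooth cubic, with a flex as origin. For (c), take $a\geq4$ points of $L$ off the sides of the quadrilateral. The strict transforms of the sides are four disjoint $(-2)$-curves. Each meets the strict transform of $L$ once, and the latter has self-intersection $1-a$. These five curves span a negative definite lattice and support a member of $|{-2K_{X_Z}}|$. In this case the $a$ points are subject to no torsion condition.
\end{example}

\begin{example}
The number twelve in Corollary~\ref{helly} is optimal. Let $C$ be a triangle. Identify the smooth points of each side with $\bC^*$, so that three points on different sides are collinear exactly when their product is $1$. Let $Z$ consist of $a\geq7$ roots of unity on the first side, three roots of unity on the second, and the points $2$ and $1/2$ on the third. Then $s(Z,C)<1$ and $\Gamma(Z,C)$ is infinite, so $Z$ is not semiample.

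A subset $Z'$ of at most eleven points either has $s(Z',C)>1$, and is then semiample, or has six, three and two points on the three sides. In the second case consider the divisor $F$ in the last row of the table in Lemma~\ref{roots}. By the Hodge index theorem, every nef divisor orthogonal to $K_{X_{Z'}}$ is proportional to $F$. The restriction of $F$ to $C$ is torsion, because the contributions of $2$ and $1/2$ cancel. So $Z'$ is semiample by Theorem~\ref{LT}(3).
\end{example}

\begin{example}
Theorem~\ref{main} fails for small sets. Let $Z$ be the set of the fifteen intersection points of six lines, no three of them concurrent. The union of the lines is a sextic with a double point at every point of $Z$. No cubic contains $Z$, since each of the lines contains five of its points. By Theorem~\ref{LT}(2) the set $Z$ is semiample. It satisfies neither (a) nor (b), and it does not satisfy (c) because no nine of its points are collinear. Therefore $n_0\geq16$.
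\end{example}

\end{document}
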